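\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Infinitely many positive solutions from one bump]{Infinitely many positive solutions of a fractional Schr\"odinger equation: a one-bump proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Long, Peng and Yang proved that $(-\Delta)^su+u=K(|x|)u^p$ has infinitely many non-radial positive solutions if $K=1-a|x|^{-m}+O(|x|^{-m-\theta})$ and $\frac{N+2s}{N+2s+1}<m<N+2s$. We give a short proof, which includes their description of the solutions. Instead of gluing $k$ bumps, we perturb a single ground state in an integral equation on a sector. The existence proof needs only $K\to1$ and $|x|^{N+2s}(1-K)\to+\infty$, so it covers every $0<m<N+2s$.
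\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$, $0<s<1$ and $1<p<\frac{N+2s}{N-2s}$, and put $\mu=N+2s$. Let $K$ be a positive, continuous, radial function with a positive limit at infinity. We study
\begin{equation}\label{eq}
(-\Delta)^su+u=Ku^p,\qquad u>0,\qquad u\in H^s(\R^N).
\end{equation}
Multiplying $u$ by a constant, we may assume that the limit of $K$ is $1$. Let $U$ be the radial ground state for $K\equiv1$. The energy of \eqref{eq} and the ground state energy are
\[
I(u)=\frac12\int\big(|(-\Delta)^{s/2}u|^2+u^2\big)-\frac1{p+1}\int K|u|^{p+1},
\qquad A=\Big(\frac12-\frac1{p+1}\Big)\int U^{p+1}.
\]
For an integer $k\ge3$, let $R$ be the rotation by $2\pi/k$ in the $(x_1,x_2)$-plane. The points $\xi_j=R^j(re_1)$, $j\in\mathbb Z/k\mathbb Z$, form a regular polygon of radius $r$.

\begin{theorem}
\textup{(a)} Suppose that
\begin{equation}\label{H}
K(x)\to1\quad\text{and}\quad |x|^{\mu}\,(1-K(x))\to+\infty\qquad\text{as }|x|\to\infty .
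\end{equation}
Then for every large $k$, problem \eqref{eq} has a non-radial solution $w_k\in H^{2s}(\R^N)$ with $I(w_k)>kA$. It is continuous, $R$-invariant and even in $x_2,\dots,x_N$. In particular, \eqref{eq} has infinitely many non-radial positive solutions, with arbitrarily large energy.

\textup{(b)} Suppose moreover that $1-K(x)\asymp|x|^{-m}$ for large $|x|$, where $0<m<\mu$. Then, for some radius $r=r_k\asymp k^{\mu/(\mu-m)}$,
\[
w_k=\sum_jU(\cdot-\xi_j)+\omega_k,\qquad
\|\omega_k\|_{H^{2s}}^2=o\big(k^{1-\frac{m\mu}{\mu-m}}\big)\quad\text{as }k\to\infty.
\]
In particular, $\|\omega_k\|_{H^s}\to0$ if $m\ge\frac{\mu}{\mu+1}$.
\end{theorem}

Here $\asymp$ means that the ratio of the two sides lies between positive constants.

\subsection*{Previous results}
Wei and Yan \cite{WY}, working with $s=1$, introduced the idea of placing many bumps on a large polygon and maximizing a reduced energy over the radius. For $0<s<1$, Long, Peng and Yang \cite[Theorems 1.1 and 1.4]{LPY} assumed that
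\[
K=1-a|x|^{-m}+O(|x|^{-m-\theta}),\qquad a,\theta>0,\qquad \tfrac{\mu}{\mu+1}<m<\mu .
\]
They obtained infinitely many non-radial solutions of the form in (b), with $\|\omega_k\|_{H^s}\to0$. The theorem above contains both of their theorems.

Wang and Zhao \cite{WZ} treated $(-\Delta)^su+Vu=u^p$ for radial $V=1+a|x|^{-m}+o(|x|^{-m})$, with $m<\mu$ and a lower bound on $m$ depending on $N,s,p$. They remarked that their argument also applies to \eqref{eq}. Ao, Wei and Yang \cite{AWY} treated non-symmetric $V$ in the plane. For $s=1$ there are also min-max constructions \cite{DS,MP}.

The proofs in \cite{LPY} and \cite{WZ} are the simplest I know in the fractional case. Both are Lyapunov--Schmidt reductions around the sum $\sum_jU(\cdot-\xi_j)$, the first in $H^s$ and the second in weighted $L^\infty$ spaces.

\subsection*{What is new}
The main contribution is the proof; the weaker hypothesis \eqref{H} is a by-product. We keep the polygon and the maximization over $r$. Like \cite{LPY,WZ}, we use the nondegeneracy of $U$ from \cite{FLS}. But we put the other $k-1$ bumps into a \emph{linear} operator, and take one translate of $U$ as the approximate solution. This removes the long parts of the earlier proofs.

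\begin{enumerate}
\item No power of a sum of bumps is ever expanded. The energy expansion and the error estimate \cite[Appendix A and Lemma 4.3]{LPY} give way to the exact identities \eqref{res}, \eqref{exact} and to Lemma \ref{err}. That lemma rests on ``$\max\le$ sum'' and on $|\tau|_2^2\le|\tau|_\infty|\tau|_1$. There are no auxiliary exponents, weighted norms, or cases $p<2$ and $p\ge2$.
\item There is no blow-up argument for uniform invertibility \cite[Proposition 4.1]{LPY}. Our linearization is close \emph{in operator norm} to a translate of one fixed invertible operator.
\item A rank-one term replaces the moving orthogonal complement and the Lagrange multiplier. The two lemmas that \cite{LPY} takes from \cite{DPW} give way to the ordinary implicit function theorem and the product formula in \eqref{dJ}. Positivity is automatic.
\end{enumerate}

Some of the devices are borrowed. The rank-one term is a variational form of E.~Schmidt's classical trick (see \cite{VT}). The functional $J_r$ below is a dual action in the sense of Clarke and Ekeland \cite{CE}. For $s=1$, Molle and Passaseo \cite{MP} use a slow-decay hypothesis with no expansion, and use the pointwise maximum of bumps as a test function. They also obtain a maximizer from the fact that the energy tends to its limit from above.

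\subsection*{Quoted facts}
Write $|\cdot|_q$ for the $L^q(\R^N)$ norm and $\ip\cdot\cdot$ for the $L^2$ product. Let $T=((-\Delta)^s+1)^{-1}$, an isomorphism from $L^2$ onto $H^{2s}$. Apart from textbook analysis, we use only the following results of Frank, Lenzmann and Silvestre \cite[Appendix C, Proposition 3.1 and Theorem 3]{FLS}.
\begin{itemize}
\item[(F1)] $Tf=G*f$, where $G>0$ is radial, $\int G=1$, and $G(x)\ge c|x|^{-\mu}$ for large $|x|$.
\item[(F2)] $U=T(U^p)$ is smooth, radial and strictly decreasing in $|x|$, and $U\asymp(1+|x|)^{-\mu}$.
\item[(F3)] The solutions $\phi\in L^2$ of $\phi=T(pU^{p-1}\phi)$ are exactly the linear combinations of $\partial_1U,\dots,\partial_NU$.
\end{itemize}

\section{An equation for one bump}

Let $\Omega=\{x:|\arg(x_1+ix_2)|<\pi/k\}$. This sector does not depend on $r$. It consists of the points that are closer to $\xi_0=re_1$ than to any other $\xi_j$. Put
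\[
U_r=U(\cdot-re_1),\qquad d=r\sin(\pi/k)=\operatorname{dist}(\xi_0,\partial\Omega)=\tfrac12|\xi_1-\xi_0| .
\]

\emph{Convention.} All estimates are for large $d$. The constants $c,C>0$, and those implicit in $\asymp$, do not depend on $k$ or $r$. The symbol $o(\cdot)$ refers to $d\to\infty$, uniformly in $k$. Note that $r\ge d$.

Let $Y$ be the space of real $L^2(\R^N)$ functions that are even in each of $x_2,\dots,x_N$. Let $X=Y\cap L^\infty$, with norm $|\cdot|_2+|\cdot|_\infty$. For a function $f$, let $f^\sharp$ be the $R$-invariant function that equals $f$ on $\Omega$, and set
\[
Sf=\one_\Omega\,(G*f^\sharp).
\]
The operator $S$ acts on $Y$ and on $X$. It is symmetric, because its kernel is $\sum_jG(x-R^jy)$ on $\Omega\times\Omega$ and zero elsewhere. Since $G*f^\sharp$ is $R$-invariant, Young's inequality gives
\begin{equation}\label{young}
|Sf|_q\le|G|_1\,|f|_q\qquad(q=2,\infty);
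\end{equation}
for $q=2$, a factor $\sqrt k$ cancels from both sides. The same bound holds with any radial integrable function in place of $G$.

Put $n(u)=Ku_+^p$. We want to solve $u=Sn(u)$ near $U_r$, for then $u^\sharp$ will solve \eqref{eq}. To hold the bump in place we modify $S$. Fix $z(x)=x_1\zeta(x)$, where $\zeta\in C_c^\infty(\R^N)$ is radial, nonnegative and not identically zero. By (F2),
\begin{equation}\label{z}
\ip z{U^p}=0,\qquad \gamma:=\ip z{\partial_1(U^p)}\ne0 .
\end{equation}
With $z_r=z(\cdot-re_1)$, define
\begin{gather*}
S_rf=Sf-\ip{z_r}f\,z_r,\qquad F_r(u)=u-S_rn(u),\\
J_r(u)=\frac p{p+1}\ip{n(u)}u-\frac12\ip{n(u)}{S_rn(u)} .
\end{gather*}
The operators $S_r$ are symmetric, and uniformly bounded on $Y$ and on $X$. The map $n:X\to X$ is $C^1$, with $n'(u)\phi=pKu_+^{p-1}\phi$, because $t_+^{p-1}$ is uniformly continuous on bounded intervals. So $F_r(u)$ and $J_r(u)$ are $C^1$ in $(r,u)\in\R\times X$, and
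\begin{equation}\label{dJ}
J_r'(u)\phi=\ip{F_r(u)}{pKu_+^{p-1}\phi},\qquad
\partial_rJ_r(u)=\ip{z_r}{n(u)}\,\ip{\partial_rz_r}{n(u)} .
\end{equation}

The function $U_r$ fails to be a zero of $F_r$ for two reasons: $S\ne T$ and $K\not\equiv1$. We measure these by
\[
h=S(U_r^p)-U_r,\quad D=\ip h{U_r^p}\qquad\text{and}\qquad g=(1-K)U_r^p,\quad P=\ip g{U_r}.
\]
We have $n(U_r)=U_r^p-g$, and $S_r(U_r^p)=U_r+h$ by \eqref{z}. Substituting, and using the symmetry of $S_r$, we get
\begin{align}
F_r(U_r)&=S_rg-h,\label{res}\\
J_r(U_r)&=A+\frac P{p+1}-\frac D2+\ip gh-\frac12\ip g{S_rg}.\label{exact}
\end{align}

\section{Two lemmas}

\begin{lemma}\label{err}
\textup{(i)} We have $D\asymp d^{-\mu}$, $|h|_\infty=o(1)$ and $|h|_2^2=o(D)$.

\textup{(ii)} The number $P=P(r)$ does not depend on $k$. As $r\to\infty$, we have $P\to0$, $r^\mu P\to+\infty$, $|g|_\infty\to0$ and $|g|_2^2=o(P)$.
\end{lemma}

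\begin{proof}
(i) Since $U$ is radially decreasing, $(U_r^p)^\sharp=\max_jU(\cdot-\xi_j)^p$. Hence
\begin{equation}\label{max}
0\le (U_r^p)^\sharp-U_r^p\le\sum_{j\ne0}U(\cdot-\xi_j)^p .
\end{equation}
Define $\tau=\sum_{j\neq0}U(\cdot-\xi_j)$ on $\Omega$, and $\tau=U_r$ on $\Omega^c$. Convolving \eqref{max} with $G$ gives $0\le h\le\tau$ on $\Omega$. On $\Omega^c$ we have $h=-\tau$.

For $x\in\Omega$ and $1\le|j|\le k/2$,
\[
|x-\xi_j|\ge\tfrac12|\xi_j-\xi_0|=r\sin(\pi|j|/k)\ge\tfrac2\pi|j|\,d .
\]
For $x\in\Omega^c$ we have $|x-\xi_0|\ge d$. Since $\sum_{j\ge1}j^{-\mu}<\infty$, (F2) gives $|\tau|_\infty\le Cd^{-\mu}$, and so $D\le Cd^{-\mu}$. Rotating the $j$th term of $\tau$ by $R^{-j}$ shows that $\int_\Omega\tau=\int_{\Omega^c}U_r$. As $U\in L^1$, we get $|\tau|_1=2\int_{\Omega^c}U_r=o(1)$. Therefore
\begin{equation}\label{tau}
|h|_2^2\le|\tau|_2^2\le|\tau|_\infty|\tau|_1=o(d^{-\mu}).
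\end{equation}

It remains to bound $D$ from below. The middle term of \eqref{max} is at least $c$ on the ball $B_1(\xi_1)$. So $h\ge cd^{-\mu}$ on $B_1(\xi_0)$, by (F1). Since $h\ge0$ on $\Omega$,
\[
D\ge cd^{-\mu}-|\tau|_\infty\int_{\Omega^c}U_r^p=(c-o(1))\,d^{-\mu}.
\]

(ii) Both $1-K$ and $U$ are bounded and vanish at infinity, so
\begin{equation}\label{eta}
\eta:=|(1-K)U_r^{p-1}|_\infty\to0\qquad\text{as }r\to\infty .
\end{equation}
From $|g|\le\eta U_r$ we get $|g|_\infty\to0$, $P\to0$ and $|g|_2^2\le\eta P^*$, where $P^*=\int|1-K|U_r^{p+1}$. Integrating only over $B_1(\xi_0)$ and using \eqref{H}, we see that $r^\mu P^*\to\infty$. The set $\{K>1\}$ is bounded, so $P^*-P=O(r^{-\mu})$ by (F2). Thus $P/P^*\to1$, and the remaining claims follow.
\end{proof}

\begin{lemma}\label{ift}
There is $d_0$, independent of $k$, such that $F_r$ has a zero $u_r\in X$ whenever $d\ge d_0$. For each $k$ the map $r\mapsto u_r$ is $C^1$, and
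\[
|u_r-U_r|_\infty=o(1),\qquad |u_r-U_r|_2^2=o(P+D).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the model operator.} Put $b=pU_r^{p-1}$ and
\[
L_r\phi=\phi-T(b\phi)+\ip{z_r}{b\phi}\,z_r .
\]
We claim that $L_r$ is invertible on $Y$ and on $X$. The map $\phi\mapsto G*(b\phi)$ is compact on both spaces. Indeed, it is a norm limit of maps of the same form with $G$ and $b$ replaced by $C_c^\infty$ functions, and these are compact by the Arzel\`a--Ascoli theorem. By the Fredholm alternative, it suffices to show that $L_r$ is injective on $Y$.

Suppose that $L_r\phi=0$, and put $Z=\partial_1U_r$. Since $T(bZ)=Z$,
\[
0=\ip{L_r\phi}{bZ}=\gamma\,\ip{z_r}{b\phi}.
\]
So $\ip{z_r}{b\phi}=0$ and $\phi=T(b\phi)$. By (F3) and evenness, $\phi=tZ$ for some $t\in\R$. Then $t\gamma=\ip{z_r}{b\phi}=0$, which proves the claim. The operators $L_r$ do not involve $k$ and are translates of one another. Hence $\|L_r^{-1}\|\le M$ on both spaces, with $M$ independent of $k$ and $r$.

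\emph{Step 2: comparison.} For $0<\delta\le1$, let $\mathcal B$ be the closed ball in $X$ with centre $U_r$ and radius $\delta$. For $u\in\mathcal B$,
\begin{equation}\label{diff}
F_r'(u)\phi-L_r\phi=(T-S)(b\phi)+S_r\big((b-pKu_+^{p-1})\phi\big).
\end{equation}
If we cut off $b$ to $B_{d/2}(\xi_0)$ and $G$ to $B_{d/2}(0)$, the first term on the right vanishes. Indeed, $G*(b\phi)$ then vanishes outside $\Omega$, and its other $k-1$ rotated copies vanish in $\Omega$. By Young's inequality and \eqref{young}, the first term therefore has operator norm at most
\[
2\sup_{|x|\ge d/2}pU^{p-1}+2|b|_\infty\int_{|x|\ge d/2}G=o(1)
\]
on both spaces. The second term has operator norm at most $C(\eta+\delta^{\min(1,p-1)})$, with $\eta$ as in \eqref{eta}. So we can fix $\delta$ and $d_0$ such that
\begin{equation}\label{close}
\|F_r'(u)-L_r\|\le\frac1{2M}\quad\text{on $Y$ and on $X$, whenever $u\in\mathcal B$ and $d\ge d_0$.}
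\end{equation}

\emph{Step 3: the fixed point.} By \eqref{close}, the map $u\mapsto u-L_r^{-1}F_r(u)$ is $\frac12$-Lipschitz on $\mathcal B$ in both norms. By \eqref{res} and Lemma \ref{err},
\[
\|F_r(U_r)\|_X=o(1),\qquad |F_r(U_r)|_2^2=o(P+D).
\]
Enlarge $d_0$ so that $2M\|F_r(U_r)\|_X<\delta$. Then the map sends $\mathcal B$ into itself and has a unique fixed point $u_r$ there. In both norms, $\|u_r-U_r\|\le2M\|F_r(U_r)\|$, which gives the stated estimates.

Finally, $F_r'(u_r)$ is invertible by \eqref{close}. The zero $u_r$ is unique in $\mathcal B$ and lies in its interior, and the centre $U_r\in X$ is continuous in $r$. So $r\mapsto u_r$ agrees locally with the $C^1$ branch given by the implicit function theorem.
\end{proof}

\section{Proof of the theorem}

\subsection*{The energy as a function of the radius}
Put $E(r)=J_r(u_r)$. For $u$ on the segment from $U_r$ to $u_r$ we have $|F_r(u)|_2=|F_r(u)-F_r(u_r)|_2\le C|u_r-U_r|_2$. By \eqref{dJ}, it follows that $|E(r)-J_r(U_r)|\le C|u_r-U_r|_2^2$. Now \eqref{exact} and the two lemmas give
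\[
E(r)=A+\frac P{p+1}-\frac D2+o(P+D).
\]
The lemmas also give
\begin{equation}\label{source}
|n(u_r)-U_r^p|_2^2\le C\big(|u_r-U_r|_2^2+|g|_2^2\big)=o(P+D).
\end{equation}
In particular, $\ip{\partial_rz_r}{n(u_r)}=-\ip{\partial_1z}{U^p}+o(1)=\gamma+o(1)$. We now fix $d_0$, independent of $k$, so large that for all $d\ge d_0$
\begin{gather}
cP(r)-Cd^{-\mu}\le E(r)-A\le CP(r)-cd^{-\mu},\label{two}\\
\ip{\partial_rz_r}{n(u_r)}\ne0,\qquad\quad 2|u_r-U_r|_\infty+U(de_1)<U(0).\label{side}
\end{gather}
Thus $E$ is a $C^1$ function on $[\rho_k,\infty)$, where $\rho_k=d_0/\sin(\pi/k)$.

\subsection*{Part (a)}
At $r=\rho_k$ we have $d=d_0$, while $P(\rho_k)\to0$ as $k\to\infty$. By \eqref{two}, $E(\rho_k)<A$ for all large $k$. Fix such a $k$ and let $r\to\infty$. Then $d^{-\mu}$ is a constant multiple of $r^{-\mu}$, while $r^\mu P\to\infty$ and $P\to0$. So $E(r)>A$ for large $r$, and $E(r)\to A$. Hence $E$ attains its maximum at an interior point $r_k$, and $E(r_k)>A$.

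Take $r=r_k$, and write $u=u_r$ and $f=n(u)$. Since $F_r(u)=0$, \eqref{dJ} gives
\[
0=E'(r)=\ip{z_r}f\,\ip{\partial_rz_r}f .
\]
By \eqref{side}, $\ip{z_r}f=0$. The rank-one term drops out, and $u=Sf$.

Let $w_k=G*f^\sharp$. This function is $R$-invariant and even in $x_2,\dots,x_N$, and $u=\one_\Omega w_k$. Since $K$ is $R$-invariant, $f^\sharp=K(w_k)_+^p$. The function $f^\sharp\in L^2\cap L^\infty$ is nonnegative, and it is nonzero because $u\ne0$ by \eqref{side}. So $w_k$ lies in $H^{2s}$, is continuous and strictly positive, and solves \eqref{eq}. Its energy is
\[
I(w_k)=\Big(\frac12-\frac1{p+1}\Big)\int Kw_k^{p+1}
=k\Big(\frac p{p+1}-\frac12\Big)\ip fu=kE(r_k)>kA .
\]
Finally, take $y\in\partial\Omega$ with $|y|=r=|\xi_0|$. By continuity and \eqref{side},
\[
w_k(y)\le U(de_1)+|u-U_r|_\infty<U(0)-|u-U_r|_\infty\le w_k(\xi_0).
\]
So $w_k$ is not radial. This proves (a).

\subsection*{Part (b)}
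Considering $|x|\ge r/2$ and $|x|\le r/2$ separately, we see that $|1-K|U_r\le Cr^{-m}$ on $\R^N$. On $B_1(\xi_0)$ we have $1-K\ge cr^{-m}$. So, in the notation of the proof of Lemma \ref{err}, $P\asymp P^*\asymp r^{-m}$. Also $d\asymp r/k$. Put $\lambda=k^{\mu/(\mu-m)}$, so that $(k/\lambda)^\mu=\lambda^{-m}$. For large $k$ and $t\lambda\ge\rho_k$, \eqref{two} becomes
\[
ct^{-m}-Ct^{-\mu}\le\lambda^m\big(E(t\lambda)-A\big)\le Ct^{-m}-ct^{-\mu}.
\]
Since $m<\mu$, we can fix $t_*$, independent of $k$, at which the left side has a value $\kappa>0$. For large $k$ we have $t_*\lambda\ge\rho_k$, because $\lambda/k\to\infty$. As $r_k$ maximizes $E$, the right side is at least $\kappa$ at $t=r_k/\lambda$. This confines $r_k/\lambda$ to a fixed compact subset of $(0,\infty)$. Hence $r_k\asymp\lambda$. At this radius $P+D\asymp\lambda^{-m}$, and $d\to\infty$ as $k\to\infty$.

The remainder $\omega_k=w_k-\sum_jU(\cdot-\xi_j)$ satisfies
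\[
\big((-\Delta)^s+1\big)\omega_k=f^\sharp-\sum_jU(\cdot-\xi_j)^p .
\]
The right side is $R$-invariant, and on $\Omega$ its absolute value is at most $|f-U_r^p|+C\tau$. By \eqref{source} and \eqref{tau},
\[
\|\omega_k\|_{H^{2s}}^2\le Ck\big(|f-U_r^p|_2^2+|\tau|_2^2\big)=o(k\lambda^{-m})=o\big(k^{1-\frac{m\mu}{\mu-m}}\big).
\]
The exponent is nonpositive exactly when $m\ge\mu/(\mu+1)$. This proves (b). \qed

\medskip
\noindent\emph{Remark.} The only symmetry of $K$ that we used is invariance under rotations of the $(x_1,x_2)$-plane and evenness in $x_2,\dots,x_N$. So the theorem also holds under the weaker symmetry assumption of \cite[Remark 1.2]{LPY}.

\begin{thebibliography}{99}

\bibitem{AWY} W. Ao, J. Wei and W. Yang, \emph{Infinitely many positive solutions of fractional nonlinear Schr\"odinger equations with non-symmetric potentials}, Discrete Contin. Dyn. Syst. 37 (2017).

\bibitem{CE} F. H. Clarke and I. Ekeland, \emph{Hamiltonian trajectories having prescribed minimal period}, Comm. Pure Appl. Math. 33 (1980), 103--116.

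\bibitem{DPW} J. D\'avila, M. del Pino and J. Wei, \emph{Concentrating standing waves for the fractional nonlinear Schr\"odinger equation}, J. Differential Equations 256 (2014), 858--892.

\bibitem{DS} G. Devillanova and S. Solimini, \emph{Min-max solutions to some scalar field equations}, Adv. Nonlinear Stud. 12 (2012), 173--186.

\bibitem{FLS} R. L. Frank, E. Lenzmann and L. Silvestre, \emph{Uniqueness of radial solutions for the fractional Laplacian}, Comm. Pure Appl. Math. 69 (2016), 1671--1726. Numbering as in arXiv:1302.2652.

\bibitem{LPY} W. Long, S. Peng and J. Yang, \emph{Infinitely many positive solutions for nonlinear fractional Schr\"odinger equations}, arXiv:1402.1902 (2014).

\bibitem{MP} R. Molle and D. Passaseo, \emph{Infinitely many positive solutions of nonlinear Schr\"odinger equations}, arXiv:1912.12254 (2019).

\bibitem{VT} M. M. Vainberg and V. A. Trenogin, \emph{Theory of Branching of Solutions of Non-linear Equations}, Noordhoff, Leyden, 1974.

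\bibitem{WZ} L. Wang and C. Zhao, \emph{Infinitely many solutions to a fractional nonlinear Schr\"odinger equation}, arXiv:1403.0042 (2014).

\bibitem{WY} J. Wei and S. Yan, \emph{Infinitely many positive solutions for the nonlinear Schr\"odinger equations in $\R^N$}, Calc. Var. Partial Differential Equations 37 (2010), 423--439.

\end{thebibliography}

\end{document}
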